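\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb,amsthm}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title{The Reeh-Schlieder Property for Interacting Fields on Conformally Flat Static Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a reflection positive conformal field in $d\geq 2$ dimensions which
satisfies a stability bound, perturbed by operators of dimension less than
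$d/2$. We show that on every static spacetime conformal to the Einstein
universe its ground and KMS states have the Reeh-Schlieder property. The
couplings may be arbitrarily large, and they and the lapse function need only be
bounded and measurable. The proof rests on a unique continuation theorem for
Euclidean quantum fields which uses neither a field equation nor analyticity of
the background.
\end{abstract}

\section{Notations}

Throughout $d\geq2$, and $\Sigma=S^{d-1}$ is the unit sphere. The Euclidean
cylinder $\Cy=\rz\times\Sigma$, with points $(\tau,y)$, is identified with
$\rz^d\setminus\{0\}\subset S^d=\rz^d\cup\{\infty\}$ by $x=e^\tau y$. A
\emph{slab} is a set $[a,b]\times\Sigma\subset\Cy$, a \emph{ball} is a closed
round ball in $S^d$, and a \emph{M\"obius transformation} is an orientation
preserving conformal diffeomorphism of $S^d$. We write\\[0.2cm]
$\sigma_s\quad\ldots$ the shift $\tau\mapsto\tau+s$,\\
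$B_0\quad\ldots$ the unit ball $\{\tau\leq0\}\cup\{0\}$,\\
$\theta_B\quad\ldots$ the inversion in the boundary of the ball $B$, with $\theta=\theta_{B_0}$,\\
$|J|\quad\ldots$ the essential supremum norm of a function on $\Cy$ or on $\Sigma$,\\
$1_G\quad\ldots$ the characteristic function of $G$,\\
$A[\psi]\quad\ldots$ the quadratic form of a semibounded operator $A$,\\
$\mathcal{E}'\quad\ldots$ the commutant of $\mathcal{E}\subset\mathcal{L}(\Hi)$.\\[0.2cm]
Scalar products are antilinear in the first argument. The constant $C$ may
change from line to line.

\section{Introduction}

The Reeh-Schlieder theorem \cite{RS} holds in Minkowski space for free and
interacting fields alike. On a static spacetime only the time translations are
left. They reduce the cyclicity of a ground or KMS state to an analogue of
Borchers' theorem \cite{Borchers}: the observables in a thin tube around one
Killing orbit should generate all observables. The Reeh-Schlieder property was
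proved by Verch \cite{Verch} for the Klein-Gordon vacuum on ultrastatic
spacetimes, and by Strohmaier for the Dirac field on static spacetimes
\cite{S99} and for general linear fields on stationary spacetimes \cite{S00}.
These proofs come down to unique continuation for a linear elliptic equation.

For an interacting field there is no such equation. On real analytic spacetimes
one can instead assume an analytic microlocal spectrum condition
\cite{SVW,SW}, which for linear fields is realized by the states of
\cite{GW}. The deformation argument of Sanders \cite{Sanders} transports
cyclicity from one spacetime to another, but it does not apply to the ground or
KMS states of the new spacetime. Jaffe and Ritter \cite[Appendix A]{JR} expect
the Euclidean form of the property to extend to interacting theories on curved
backgrounds, and remark that it would have to be established model by model.

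We give a model independent proof for a class of interacting theories, on
backgrounds with no spatial symmetry and no regularity. The theories are the
ultraviolet finite perturbations of a conformal field, i.e. the perturbations
by scalar operators of dimension $\Delta<d/2$ (see e.g. \cite{HRV}). The
spacetimes are the static ones which are conformal to the Einstein universe. For
$d=2$ these are all static spacetimes with a compact Cauchy surface. There we
verify the hypotheses for the Ising field in a magnetic field and for the
sine-Gordon model with $\beta^2<4\pi$, the bosonic form of a self-interacting
massive Dirac field. For $d=3$ they hold for the scaling limit of the Ising
model, provided this limit exists and is conformally covariant.

The substitute for elliptic unique continuation is theorem \ref{uc}. In an
arbitrary bounded Euclidean background, the insertions in a small subset of a
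ball create a dense set of states on its boundary. To prove it we cut an
annulus into shells of thickness $\ell$. Reflection positivity and the Schwarz
lemma show that the transfer operator of each shell is within $O(\ell^{1/2})$
of one fixed positive operator. This is just enough for a discrete form of the
convexity argument by which backward uniqueness is proved for parabolic
equations \cite{AN,BT}. We then apply the result to the commutant of a tube
algebra. If the spectrum of scaling dimensions is discrete, the cross section
of the tube may be any set of positive measure.

\section{The conformal field with sources}

We consider hermitian scalar fields $\phi_1,\ldots,\phi_k$ with dimensions
$0<\Delta_a<d/2$. A \emph{source} is a $k$-tuple $J=(J^a)$ of complex conformal
densities of weights $d-\Delta_a$ on $S^d$ which are measurable and bounded in
the round metric. Thus $J^a$ is multiplied by $w^{\Delta_a-d}$ if the metric is
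multiplied by $w^2$, and conformal maps act on sources by push-forward. We say
that $J_n\to J$ \emph{boundedly} if the $J_n$ are uniformly bounded in the round
metric and converge in measure. We put $\Theta_BJ=\overline{\theta_BJ}$ and
$\Theta=\Theta_{B_0}$.

Unless stated otherwise, sources are written in the metric of $\Cy$. They then
satisfy
\begin{equation}\label{decay}
 |J^a(\tau,y)|\leq Ce^{-d|\tau|/2},
\end{equation}
and every bounded measurable function $\Cy\to\cz^k$ with compact support is a
source. The field is described by its Schwinger functions $S^{a_1\ldots a_n}$,
which are measurable and symmetric, or by
\begin{equation}\label{Z}
 Z(J)=1+\sum_{n\geq1}\frac{(-1)^n}{n!}\sum_{a_1,\ldots,a_n}\int
 S^{a_1\ldots a_n}(x_1,\ldots,x_n)\prod_{i=1}^nJ^{a_i}(x_i)\,dx_i\;.
\end{equation}

\begin{definition}
 The field is called a stable conformal field if the following holds.
 \begin{itemize}
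 \item[(Z1)] For every source the sums and integrals in (\ref{Z}) converge absolutely.
 \item[(Z2)] $Z(\gamma J)=Z(J)$ for every M\"obius transformation $\gamma$.
 \item[(Z3)] For sources $J_1,\ldots,J_n$ supported in $B_0$ the matrix
   $Z(\Theta J_i+J_j)$ is positive semidefinite.
 \item[(Z4)] There is $c>0$ such that $|Z(J)|\leq\exp(c\,nR^2)$ whenever $R\geq1$,
   $|J|\leq R$, and $J$ is supported in a union of $n$ slabs of length one.
 \end{itemize}
\end{definition}

Condition (Z4) is a variant of the regularity axiom of Glimm and Jaffe
\cite[Section 6.1]{GJ}. By scaling one expects a free energy density of order
$R^{d/(d-\Delta)}$, so that (Z4) corresponds to $\Delta\leq d/2$. The next
proposition gives two ways to check it. The counting of nearest neighbour
graphs in its proof follows \cite{GP,JSW}.

\begin{pro}\label{crit}
 Suppose that the one point functions vanish and that the Schwinger functions,
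 written in the flat metric, satisfy one of the following bounds with a
 constant $A$.
 \begin{itemize}
 \item[(a)] All $\Delta_a$ are equal to $\Delta$, and
  $|S^{a_1\ldots a_n}|\leq A^n\sum_{P}\prod_{\{i,j\}\in P}|x_i-x_j|^{-2\Delta}$,
  where $P$ runs over the pairings of $\{1,\ldots,n\}$.
 \item[(b)] $|S^{a_1\ldots a_n}|\leq A^n\prod_id_i^{-\Delta_{a_i}}$, where
  $d_i=\min_{j\neq i}|x_i-x_j|$.
 \end{itemize}
 Then (Z1) and (Z4) hold.
\end{pro}
\begin{proof}
Let $|J|\leq R$ with $R\geq1$, and let $\bar Z(J)$ be (\ref{Z}) with all factors
replaced by their absolute values. By (\ref{decay}) it suffices to show
\begin{equation}\label{Zbar}
 \bar Z(J)\leq\exp\big(CR\|J\|_{L^1(\Cy)}\big).
\end{equation}
On the cylinder $|x-x'|^{-2\Delta}$ becomes
$(2\cosh(\tau-\tau')-2\,y\cdot y')^{-\Delta}$. This is integrable in one
variable, uniformly in the other, so in case (a) summing over pairings gives
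(\ref{Zbar}).

In case (b) let $\Delta=\max\Delta_a$, and let $\delta_i$ be the distance in
$\Cy$ from $x_i$ to its nearest neighbour. Since
$|x|/|x-x'|\leq C/\min(1,\dist_\Cy(x,x'))$, we have
$$
 \bar Z(J)\leq\sum_n\frac1{n!}\int_{\Cy^n}\prod_i z(x_i)\min(1,\delta_i)^{-\Delta}dx_i,
 \qquad z(x)=C\sum_a|J^a(x)|.
$$
Fix $0<r\leq1$ and draw an arrow from $i$ to its nearest neighbour whenever
$\delta_i<r$. For almost every configuration, each component of this graph is
an isolated point with $\delta_i\geq r$ or a tree in which exactly one edge is
doubled. An isolated point contributes at most $r^{-\Delta}$. An arrow
contributes $\kappa=\dist_\Cy^{-\Delta}1_{\{\dist_\Cy<r\}}$, where
$\int\kappa\,dx\leq Cr^{d-\Delta}$ and $\int\kappa^2dx\leq Cr^{d-2\Delta}$. There
are at most $m^{m-1}$ possible components on $m$ labelled points. Summing over
all graphs gives
$$
 \log\bar Z(J)\leq r^{-\Delta}\|z\|_{L^1}\sum_{m\geq1}\frac{m^{m-1}}{m!}
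 \big(C_0Rr^{d-\Delta}\big)^{m-1}
$$
with a constant $C_0\geq1$. Choose $r$ such that $C_0Rr^{d-\Delta}=1/(2e)$. Then
the sum is at most $2e$, and $r^{-\Delta}\leq2eC_0R$ because $\Delta<d-\Delta$.
\end{proof}

\noindent\textbf{The sine-Gordon model.} Let $d=2$ and $\Delta=\beta^2/4\pi<1$.
The exponentials $:\!e^{\pm i\beta\varphi}\!:$ of the massless free field have
the Schwinger functions $\prod_{i<j}|x_i-x_j|^{2\Delta q_iq_j}$ if the charges
$q_i=\pm1$ add up to zero, and $0$ otherwise. They are M\"obius covariant, and
they are reflection positive as limits of the massive ones (see
\cite{Froehlich}). Spread the charge $q_i$ uniformly over the circle of radius
$d_i/2$ around $x_i$. The electrostatic energy of a neutral configuration is
nonnegative, and this gives Onsager's inequality
$$\prod_{i<j}|x_i-x_j|^{2q_iq_j}\leq\prod_i 2/d_i\;.$$
By (b), $\phi_1=\,:\!\cos\beta\varphi\!:$ and $\phi_2=\,:\!\sin\beta\varphi\!:$
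form a stable conformal field. In Coleman's correspondence \cite{Coleman} they
are the scalar and pseudoscalar mass terms of the attractive Thirring
model.\vspace{0.2cm}

\noindent\textbf{Ising fields.} Ferromagnetic Ising models in zero field satisfy
Newman's Gaussian inequality \cite{Newman}. This inequality and reflection
positivity pass to pointwise scaling limits. By (a), every M\"obius covariant
scaling limit of a reflection positive ferromagnetic Ising model with
$0<\Delta<d/2$ is therefore a stable conformal field. For $d=2$ such a limit
exists, with $\Delta=1/8$ \cite{CHI}. For $d=3$ it is conjectured to exist, with
$\Delta\approx0.518$.\vspace{0.2cm}

From now on a stable conformal field is fixed. By (Z2) and (Z3) there is for
every ball $B$ a Hilbert space $\Hi_B$, spanned by vectors $\ve_B(J)$ with $J$
supported in $B$, such that
$$\langle\ve_B(J),\ve_B(J')\rangle=Z(\Theta_BJ+J').$$
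By (Z1) and dominated convergence, $\ve_B(J)$ is entire in $J$ and norm
continuous under bounded convergence. A M\"obius transformation $\gamma$ defines
a unitary $U_\gamma:\ve_B(J)\mapsto\ve_{\gamma B}(\gamma J)$. Since (Z3) implies
$Z(\Theta J)=\overline{Z(J)}$, the map $\ve_B(J)\mapsto\ve_{\theta B}(\Theta J)$
is antiunitary. For $B=B_0$ we omit the index and put $\Omega=\ve(0)$.

\begin{pro}\label{slab}
 For $a\leq b$ and bounded measurable $J:\Cy\to\cz^k$ there is a bounded operator
 on $\Hi$ with
 \begin{equation}\label{T}
  T_{a,b}(J)\,\ve(K)=\ve\big(\sigma_{-b}(J1_{[a,b]\times\Sigma}+\sigma_aK)\big).
 \end{equation}
 It has the following properties.
 \begin{itemize}
 \item[(i)] $T_{b,b'}(J)T_{a,b}(J)=T_{a,b'}(J)$,
   $\;T_{a+s,b+s}(\sigma_sJ)=T_{a,b}(J)$, and\\ $T_{a,b}(J)^*=T_{-b,-a}(\Theta J)$.
 \item[(ii)] $\|T_{a,b}(J)\|\leq\exp(c(b-a)R^2)$ if $|J|\leq R$ and $R\geq1$. The operator
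   is entire in $J$ and strongly continuous under bounded convergence on the slab.
 \item[(iii)] For $f\in L^\infty(\Sigma,\rz^k)$, regarded as independent of $\tau$,
   $T_{0,t}(f)=e^{-tH(f)}$ with a selfadjoint operator $H(f)\geq-c\max(1,|f|)^2$.
   The operator $D=H(0)$ is nonnegative, and $D\Omega=0$.
 \item[(iv)] If $\ell\leq1$ and $|J|\leq\ell^{-1/2}$, then
   \begin{equation}\label{thin}
    \|T_{a,a+\ell}(J)-e^{-\ell D}\|\leq2e^c\,\ell^{1/2}|J|.
   \end{equation}
 \end{itemize}
\end{pro}
\begin{proof}
We use multiple reflections, as in \cite{GJ}. On formal linear combinations of
the $\ve(K)$, formula (\ref{T}) defines a map $T$. By (Z2) it satisfies (i), with
the formal adjoint $T^\dagger$ in place of $T^*$. Repeated use of the
Cauchy-Schwarz inequality gives
$$\|T\psi\|^2\leq\|\psi\|^{2-2/m}\langle\psi,(T^\dagger T)^m\psi\rangle^{1/m},\qquad m=2^j.$$
Let $\psi$ be a combination of vectors $\ve(K)$ with $|K|\leq1$ and $K$ compactly
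supported in $\Cy$. By (Z4) the last scalar product is at most
$C\exp(2mc(b-a)R^2)$ with $C$ independent of $m$, and for $J=0$ it is bounded in
$m$. Letting $m\to\infty$ we obtain the bound in (ii) on these $\psi$, and the
bound $1$ for $J=0$. By analyticity and continuity of $\ve$ these $\psi$ are
dense, and the bounded extension of $T$ satisfies (\ref{T}) for all $K$. The
rest of (ii) follows from the same properties of $\ve$.

For real $f$ the $T_{0,t}(f)$ form a selfadjoint semigroup. It is strongly
continuous because the source in (\ref{T}) tends boundedly to $K$ as $t\to0$.
This proves (iii). Finally $T_{a,a+\ell}(zJ)-e^{-\ell D}$ vanishes at $z=0$, and
by (ii) its norm is at most $2e^c$ for $|z|\leq\ell^{-1/2}/|J|$. The Schwarz lemma
gives (\ref{thin}).
\end{proof}

The spectrum of $D$ is the set of scaling dimensions. In the two examples with
$d=2$ it is well known that $e^{-sD}$ is of trace class for all $s>0$ and that
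$\ker D=\cz\Omega$ (see \cite{DMS}).

\section{Static spacetimes}

Let $M=\rz\times\Sigma$ carry the metric
\begin{equation}\label{metric}
 N(y)^2(dt^2-dy^2),
\end{equation}
where $dy^2$ is the round metric and the lapse $N>0$ is bounded and measurable.
For $d=2$ every smooth static metric on $\rz\times S^1$ has this form after a
change of $y$ and a rescaling of $t$. For $d\geq3$ the same holds for every
locally conformally flat static spacetime with a compact simply connected Cauchy
surface, because its optical metric has constant curvature.

We add to the action of the conformal field the term
$-\sum_a\int\lambda^a\phi_a\,d\mathrm{vol}$ with real couplings
$\lambda^a\in L^\infty(\Sigma)$. In the metric $dt^2-dy^2$ the couplings become
$$g^a=N^{d-\Delta_a}\lambda^a,$$
and these depend on position even if the $\lambda^a$ do not. So we fix an
arbitrary $g\in L^\infty(\Sigma,\rz^k)$ and take $H=H(g)$ as the Hamiltonian. The
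next proposition confirms that this is $D+\sum_a\int_\Sigma g^a\phi_a$.

\begin{pro}\label{form}
 All $H(f)$ have the same form domain. The form $\phi(f)=H(f)-D$ is linear in $f$, and
 \begin{equation}\label{fb}
  \pm\phi(f)\leq\mu D+c\mu+c|f|^2/\mu\qquad\textrm{for all }\mu>0.
 \end{equation}
\end{pro}
\begin{proof}
Let $f_0,f$ be real, and let $\psi$ be in the form domain of $H_0=H(f_0)$. The
functions $h_t(z)=t^{-1}\langle\psi,(1-T_{0,t}(f_0+zf))\psi\rangle$, $0<t\leq1$,
are entire. Their real parts are locally uniformly bounded below by proposition
\ref{slab} (ii), and $h_t(0)$ is bounded. By the Borel-Carath\'eodory inequality
they are locally uniformly bounded. For real $z$ they converge to
$H(f_0+zf)[\psi]$ as $t\to0$, which is therefore finite. Hence the form domains
agree. By Vitali's theorem $h_t$ converges to an entire function $h$ with
$\re h(z)\geq-C(1+|z|^2)$, and so $h$ is a polynomial of degree at most two.

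Let $q_t$ be the coefficient of $z^2$ in $t^{-1}T_{0,t}(f_0+zf)$. Cauchy's
estimate on $|z|=t^{-1/2}$ shows that $q_t$ is uniformly bounded, so it converges
weakly to a bounded operator $q$. By (Z1), for $0\leq s\leq1-t$,
$$
 \langle\ve(K'),e^{-(1-s-t)H_0}q_t\,e^{-sH_0}\ve(K)\rangle
 =t^{-1}\int_{([s,s+t]\times\Sigma)^2}F,
$$
with a function $F\in L^1(([0,1]\times\Sigma)^2)$ independent of $s$ and $t$. The
integral over $s$ of the modulus is at most $\int_{|\tau-\tau'|\leq t}|F|$, which
tends to zero. Thus $e^{-(1-s)H_0}q\,e^{-sH_0}=0$, and $q=0$. So $H(\cdot)[\psi]$
is affine on every line. Finally (\ref{fb}) follows from the lower bound for
$H(\pm f/\mu)$.
\end{proof}

In particular $H\geq D/2-C$. So $H$ has a ground state if $D$ has compact
resolvent, and it has Gibbs states at all temperatures if $D$ does.

We define the observables by Bogoliubov's relative S-matrices, as is done for
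the sine-Gordon model in \cite{BFR}. Switching on an additional source
$f\in L^\infty(\Sigma,\rz^k)$ during the time interval $[a,b]$ gives the unitary
$$W(f;a,b)=e^{ibH}e^{-i(b-a)H(g+f)}e^{-iaH}.$$
It is the time ordered exponential of $-i\int_a^be^{itH}\phi(f)e^{-itH}dt$. For
$\Op\subset M$ let $\Al(\Op)$ be the von Neumann algebra generated by the
$W(f;a,b)$ with $[a,b]\times\supp f\subset\Op$. With
$\alpha_t=\mathrm{Ad}\,e^{itH}$ we have
\begin{equation}\label{cocycle}
 \alpha_tW(f;a,b)=W(f;a+t,b+t),\qquad W(f;b,b')W(f;a,b)=W(f;a,b'),
\end{equation}
so the net is covariant under the Killing flow.

We check that the perturbation preserves causality. This is needed only to pass
from cyclic to separating vectors. Let $\chi_\epsilon\geq0$ be smooth with
support in $(-\epsilon,\epsilon)$ and integral one, and put
$$\phi_\epsilon(t,f)=\int\chi_\epsilon(s-t)\,e^{isD}\phi(f)e^{-isD}ds.$$
All multiple commutators of this form with $D$ are form bounded by $D$. It is
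therefore an operator which maps $C^\infty(D)=\bigcap_n\mathrm{dom}\,D^n$
continuously into itself. We call the conformal field \emph{causal} if
$\phi_\epsilon(t,f)$ and $\phi_\epsilon(t',f')$ commute on $C^\infty(D)$ whenever
$\dist(\supp f,\supp f')>|t-t'|+2\epsilon$. This is the usual locality of a
conformal Wightman field on the Einstein universe \cite{LM}, and it holds in the
two examples with $d=2$.

\begin{pro}\label{causal}
 If the conformal field is causal and no causal curve joins $\Op_1$ and $\Op_2$,
 then $\Al(\Op_1)$ and $\Al(\Op_2)$ commute.
\end{pro}
\begin{proof}
Fix $f_1,f_2$ and write $W_j=W(f_j;a_j,b_j)$. Let $\mathcal{U}$ be the open set
of those $u=(a_1,b_1,a_2,b_2)$ with $a_j<b_j$ for which
$|t-t'|<\dist(\supp f_1,\supp f_2)$ on $[a_1,b_1]\times[a_2,b_2]$. We have to show
$[W_1,W_2]=0$ on $\mathcal{U}$. We do so order by order in a regularized theory,
and then sum the series.

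Replace each $H(h)$ by $H^{\zeta,\epsilon}(h)=D+\zeta\phi_\epsilon(0,h)$, where
$\zeta\in\cz$, $\epsilon\geq0$, and $\phi_0(0,h)=\phi(h)$. The lower bound of
proposition \ref{slab} (iii) and (\ref{fb}) hold for $\phi_\epsilon$ as well.
So these operators form holomorphic families of type (B) in $\zeta$ \cite{Kato},
and they converge in the strong resolvent sense as $\epsilon\to0$. For
$\re z>0$ the operator $\exp(-zH^{\zeta,\epsilon}(h))$ is holomorphic in
$(z,\zeta)$ and converges strongly as $\epsilon\to0$. The lower bound for the
real part of $zH^{\zeta,\epsilon}(h)$ gives
\begin{equation}\label{sector}
 \|\exp(-zH^{\zeta,\epsilon}(h))\|\leq\exp\big(c\re z+c|z\zeta|^2|h|^2/\re z\big).
\end{equation}
For $\epsilon>0$ its Taylor coefficients in $\zeta$ are the terms of the Dyson
series. On $C^\infty(D)$ they are continuous up to $\re z=0$.

As a formal series in $\zeta$, $W_j$ is the time ordered exponential of
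$-i\zeta\int_{a_j}^{b_j}\Phi(t,f_j)dt$, where $\Phi(t,f)$ is the regularized
Heisenberg field. The term of order $m$ in $\Phi(t,f_1)$ is an integral of
$$[\phi_\epsilon(t_m,g),\ldots[\phi_\epsilon(t_1,g),\phi_\epsilon(t,f_1)]\ldots]$$
over sequences $t_1,\ldots,t_m$ which run monotonically from $t$ towards $0$. By
causality and induction on $j$, the $j$-th $g$ may be replaced by its restriction
to the points within distance $|t-t_j|+3j\epsilon$ of $\supp f_1$. Hence
$\Phi(t,f_1)$ commutes with $\Phi(0,f_2)$ up to order $n$ if
$|t|+3(n+1)\epsilon<\dist(\supp f_1,\supp f_2)$. By time translation, $[W_1,W_2]$
vanishes up to order $n$ on a given compact subset of $\mathcal{U}$ once
$\epsilon$ is small enough.

Now take $\psi,\psi'\in C^\infty(D)$, write $H_j=H(g+f_j)$, and let $P_{12}(u)$ be
the matrix element between $\psi'$ and $\psi$ of
$$
 e^{-H}W_1W_2e^{-H}=e^{-(1-ib_1)H}e^{-i(b_1-a_1)H_1}e^{-i(a_1-b_2)H}
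 e^{-i(b_2-a_2)H_2}e^{-(1+ia_2)H}.
$$
Put $v=(\frac12,\frac34,0,\frac14)$. At $u-i\eta v$ with $0<\eta\leq1$, all five
complex times have real part at least $\eta/4$. By (\ref{sector}) the
regularized function $P_{12}^{\zeta,\epsilon}(u-i\eta v)$ is bounded by
$Ce^{C/\eta}$, uniformly in $\epsilon$ and locally uniformly in $u$ and $\zeta$.

Let $w$ be a test function of Gevrey class $3/2$ with support in $\mathcal{U}$.
We use its standard almost holomorphic extension $\hat w(u,\eta)$. This is
$\sum_m(-i\eta v\cdot\partial)^mw/m!$ with the $m$-th term smoothly cut off at
$\eta=\delta'(m+1)^{-1/2}$, for a small $\delta'>0$. The function
$\tilde w=-(\partial_\eta+iv\cdot\partial)\hat w$ is $O(e^{-c'/\eta^2})$ for some
$c'>0$. Integration by parts gives
$$\int P(u)w(u)\,du=\int_0^1\!\!\int P(u-i\eta v)\,\tilde w(u,\eta)\,du\,d\eta$$
for every $P$ which is holomorphic near these points and continuous up to
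$\eta=0$. Let $I^\epsilon(\zeta)$ be the right hand side for
$P=P_{12}^{\zeta,\epsilon}$, minus the corresponding expression for the product
$W_2W_1$. By dominated convergence $I^\epsilon$ is entire, and $I^\epsilon\to I^0$
locally uniformly. By the formal computation each Taylor coefficient of
$I^\epsilon$ vanishes for small $\epsilon>0$. Thus
$$0=I^0(1)=\int w(u)\langle e^{-H}\psi',[W_1,W_2]e^{-H}\psi\rangle\,du.$$
The integrand is continuous and $e^{-H}$ has dense range, so $[W_1,W_2]=0$.
\end{proof}

\begin{definition}
 Let $\omega$ be a normal $\alpha_t$-invariant state of $\Al(M)$, with GNS triple
 $(\pi_\omega,\Hi_\omega,\Omega_\omega)$ and unitary group
 $U_\omega(t)\pi_\omega(A)\Omega_\omega=\pi_\omega(\alpha_tA)\Omega_\omega$. It is
 a ground state if the generator of $U_\omega$ is nonnegative. It is a KMS state at
 inverse temperature $\beta>0$ if each function $t\mapsto\omega(A\,\alpha_tB)$
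 extends to a bounded continuous function on $0\leq\im t\leq\beta$, holomorphic in
 the interior, with the value $\omega((\alpha_tB)A)$ at $t+i\beta$.
\end{definition}

\section{The Reeh-Schlieder property for ground and KMS states}

\begin{definition}
 A normal state $\omega$ of $\Al(M)$ has the Reeh-Schlieder property if
 $\pi_\omega(\Al(\Op))\Omega_\omega$ is dense in $\Hi_\omega$ for every nonvoid open
 $\Op\subset M$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
 Let $\Al$ be the net of a stable conformal field in dimension $d\geq2$ on the
 spacetime (\ref{metric}), perturbed by arbitrary bounded measurable static
 couplings. Let $I\subset\rz$ be a nonvoid open interval, and let $V\subset\Sigma$
 be a nonvoid open set. If $D$ has compact resolvent, $V$ may be any measurable
 set of positive measure.
 \begin{itemize}
 \item[(i)] $\Al(\rz\times V)=\Al(M)$.
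 \item[(ii)] For every ground or KMS state $\omega$ the vector $\Omega_\omega$ is
  cyclic for $\pi_\omega(\Al(I\times V))$. In particular $\omega$ has the
  Reeh-Schlieder property.
 \item[(iii)] If $\ker D=\cz\Omega$, then $\Al(M)=\mathcal{L}(\Hi)$, and every
  eigenvector of $H$ is cyclic in $\Hi$ for $\Al(I\times V)$.
 \end{itemize}
\end{theorem}

For a causal field it follows from proposition \ref{causal} that
$\Omega_\omega$ is also separating for $\pi_\omega(\Al(\Op))$ whenever the causal
complement of $\Op$ has an interior point. Modular theory then applies to the
local algebras.

The proof starts with an estimate for a single thin slab. Its point is that an
error $\epsilon$ in the operator lowers the Rayleigh quotient only by
$O(\epsilon^2)$.

\begin{lem}\label{step}
 Let $S,T$ be operators with $0\leq S\leq1$ and $\|T-S\|\leq\epsilon\leq1/4$, and
 put $\varrho(\psi)=\langle\psi,S\psi\rangle/\|\psi\|^2$. If $\psi\neq0$ and
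 $\varrho(\psi)\geq1/2$, then
 $$\|T\psi\|\geq\tfrac14\|\psi\|,\qquad\varrho(T\psi)\geq\varrho(\psi)-48\epsilon^2.$$
\end{lem}
\begin{proof}
Let $\|\psi\|=1$, $\varrho=\varrho(\psi)$, $\nu=\|(S-\varrho)\psi\|$, and
$T\psi=S\psi+\xi$. First $\|T\psi\|\geq\re\langle\psi,T\psi\rangle\geq1/4$. Since
$\langle\psi,(S-\varrho)\psi\rangle=0$,
$$
 \langle S\psi,(S-\varrho)S\psi\rangle=\langle\psi,(S^2-\varrho^2)(S-\varrho)\psi\rangle
 =\langle\psi,(S+\varrho)(S-\varrho)^2\psi\rangle\geq\nu^2/2.
$$
Together with $\|\xi\|\leq\epsilon$ this gives
$$\langle T\psi,(S-\varrho)T\psi\rangle\geq\nu^2/2-2\epsilon\nu-\epsilon^2\geq-3\epsilon^2.$$
Division by $\|T\psi\|^2\geq1/16$ finishes the proof.
\end{proof}

\begin{lem}\label{freq}
 Put $\delta=e^{-2c}/1536$. Let $m$ be a bounded nonincreasing function on
 $[0,\infty)$ with $\int m^2\leq\delta$, and suppose that
 $|J1_{\{\tau\leq-t\}}|\leq m(t)$ for all $t\geq0$. For every $\psi\neq0$ there is
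 $\ell>0$ such that the vectors $\psi_j=T_{-j\ell,0}(J)^*\psi$ satisfy
 $$\|\psi_j\|\geq4^{-j}\|\psi\|,\qquad
   \langle\psi_j,e^{-\ell D}\psi_j\rangle\geq\tfrac12\|\psi_j\|^2\qquad(j=0,1,\ldots).$$
\end{lem}
\begin{proof}
Let $S=e^{-\ell D}$, with $\ell\leq1$ so small that $\varrho(\psi)\geq3/4$ and
$\ell\,m(0)^2\leq\delta$. We have $\psi_{j+1}=T_j\psi_j$ with
$T_j=T_{-(j+1)\ell,-j\ell}(J)^*$. By (\ref{thin}),
$\|T_j-S\|\leq\epsilon_j:=2e^c\ell^{1/2}m(j\ell)$, and
$$48\sum_j\epsilon_j^2\leq192\,e^{2c}\Big(\ell\,m(0)^2+\int m^2\Big)\leq\frac14.$$
So lemma \ref{step} applies inductively, and $\varrho(\psi_j)$ never drops below $1/2$.
\end{proof}

We can now prove unique continuation. Part (ii) is the Euclidean Reeh-Schlieder
property in the background $J$. Its extension to sets of positive measure uses
rescaling at a density point, an idea familiar from elliptic equations
\cite{FG}.

\begin{theorem}\label{uc}
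 (i) Every operator $T_{a,b}(J)$ is injective and has dense range.\\
 (ii) Let $J$ be a source supported in a ball $B$, and let $G\subset B$ be
 measurable. Suppose that $G$ has an interior point, or that $G$ has positive
 measure and $D$ has compact resolvent. Then the vectors $\ve_B(J+K)$, with $K$
 vanishing outside $G$, are total in $\Hi_B$.
\end{theorem}
\begin{proof}
If $(b-a)|J|^2\leq\delta$, shift the slab so that $b=0$ and apply lemma \ref{freq}
to $J1_{[a,0]\times\Sigma}$. This shows that $T_{a,b}(J)^*$ is injective. A
general slab operator is a finite product of such operators, and its adjoint is
again a slab operator. This proves (i).

For (ii) we may assume, after a M\"obius transformation, that $B=B_0$ and that
$0$ is an interior point, respectively a density point, of $G$. Suppose that
$\psi\neq0$ is orthogonal to all $\ve(J+K)$. For $t\geq0$ put
$$\psi(t)=T_{-t,0}(J)^*\psi,\qquad J_t=1_{B_0}\,\sigma_tJ,\qquad G_t=B_0\cap\sigma_tG.$$
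By (i) we have $\psi(t)\neq0$, and by (\ref{T})
\begin{equation}\label{orth}
 \langle\psi(t),\ve(J_t+1_{G_t}K)\rangle=0\qquad\textrm{for all sources $K$ supported in }B_0.
\end{equation}
If $0$ is an interior point, then $G_t=B_0$ for large $t$, and (\ref{orth}) gives
the contradiction $\psi(t)=0$.

If $0$ is a density point, then $J_t+1_{G_t}K\to K$ boundedly as $t\to\infty$.
Indeed, in the flat metric $J_t^a(x)=e^{-(d-\Delta_a)t}J^a(e^{-t}x)$ on $B_0$, and
the measure of $B_0\setminus G_t$ tends to zero. By (\ref{orth}) the unit vectors
$\psi(t)/\|\psi(t)\|$ therefore converge weakly to zero. On the other hand, by
(\ref{decay}) lemma \ref{freq} applies to $J_{t_0}$ and $\psi(t_0)$ if $t_0$ is
large. So the expectation of $e^{-\ell D}$ in these unit vectors is at least
$1/2$ for all $t=t_0+j\ell$. This is impossible, since $e^{-\ell D}$ is compact.
\end{proof}

The next lemma allows us to use an approximation in $\Hi_B$ inside a slab
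operator, whatever the source outside $B$ is.

\begin{lem}\label{local}
 Let $B$ be a ball contained in $(a,b)\times\Sigma$, and let $Y$ be bounded and zero
 on $B$. Suppose that finite sums $\sum_ic_{ni}\ve_B(J_{ni})$ converge to $\ve_B(J)$
 as $n\to\infty$. Put $T_n=\sum_ic_{ni}T_{a,b}(Y+J_{ni})$ and $T=T_{a,b}(Y+J)$. Then
 $T_n\ve(K)\to T\ve(K)$ and $T_n^*\ve(K)\to T^*\ve(K)$ for every source $K$
 supported in $B_0$.
\end{lem}
\begin{proof}
We may take $b=0$. Then $T\ve(K)=\ve(Y'+J)$, where $Y'$ is a source on
$B_0\setminus B$ which does not depend on $J$. There is a M\"obius transformation
$\gamma$ with $\gamma B_0=B_0$ and $\gamma B=\sigma_{-t}B_0$ for some $t>0$, and
$$\ve(Y'+J)=U_\gamma^{-1}\,T_{-t,0}(\gamma Y')\,U_{\sigma_t\gamma}\,\ve_B(J).$$
The operator on the right is bounded and independent of $J$, which proves the
first assertion. For the second, apply the first to
$T^*=T_{-b,-a}(\Theta Y+\Theta J)$, and use that
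$\ve_B(J)\mapsto\ve_{\theta B}(\Theta J)$ is antiunitary.
\end{proof}

\begin{lem}\label{inter}
 Let $V$ be as in theorem \ref{main}, let $s>0$, and let $Q,Q'\in\mathcal{L}(\Hi)$. If
 \begin{equation}\label{QT}
  Q\,T_{0,s}(g+J)=T_{0,s}(g+J)\,Q'
 \end{equation}
 holds for all bounded measurable $J$ vanishing outside $[0,s]\times V$, then it
 holds for all bounded measurable $J$.
\end{lem}
\begin{proof}
Call a measurable subset $G$ of the slab \emph{good} if (\ref{QT}) holds for all
$J$ vanishing outside $G$. Let $G$ be good, and let $B\subset(0,s)\times\Sigma$ be
a ball such that theorem \ref{uc} (ii) applies to $G\cap B$. We claim that
$G\cup B$ is good.

Let $J$ vanish outside $G\cup B$. By theorem \ref{uc}, $\ve_B((g+J)1_B)$ is a limit
of linear combinations of vectors $\ve_B(g1_B+K_{ni})$ with $K_{ni}$ vanishing
outside $G\cap B$. Apply lemma \ref{local} with $Y=(g+J)1_{B^c}$. The sources which
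occur in $T_n$ are $g+J1_{B^c}+K_{ni}$. They differ from $g$ only on $G$, so
$QT_n=T_nQ'$. Passing to the limit in
$$\langle Q^*\ve(K'),T_n\ve(K)\rangle=\langle T_n^*\ve(K'),Q'\ve(K)\rangle$$
proves the claim.

The open slab is connected. Each of its points therefore lies in the interior of
the last member of a finite chain of balls in the open slab, in which consecutive
interiors overlap and the claim applies to the first ball and $[0,s]\times V$.
Adjoining finitely many such chains, we see that every compact subset of the open
slab is good. By the strong continuity in proposition \ref{slab} (ii) the whole
slab is good.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We replace $V$ by a compact subset which still has an interior point,
respectively positive measure.

(i) The algebra $\mathcal{N}=\Al(\rz\times V)'$ is $\alpha_t$-invariant. Its entire
analytic elements are strongly dense in it, as one sees by averaging with
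Gaussians. Let $Q$ be such an element. Then $Q(z)=\alpha_z(Q)$ is an entire
element of $\mathcal{N}$ for all $z\in\cz$.

Let $f$ be real and $t\geq0$. The operator $Q(t)$ commutes with
$W(f;0,t)=e^{itH}e^{-itH(g+f)}$ if and only if
\begin{equation}\label{real}
 Q\,e^{-itH(g+f)}=e^{-itH(g+f)}\,Q(t).
\end{equation}
Both sides are holomorphic for $\im t<0$ and strongly continuous up to the real
axis. Hence (\ref{real}) holds for all $t\geq0$ if and only if
\begin{equation}\label{imag}
 Q\,e^{-sH(g+f)}=e^{-sH(g+f)}\,Q(-is)\qquad\textrm{for all }s>0.
\end{equation}
In particular (\ref{imag}) holds for every entire $Q\in\mathcal{N}$ if
$\supp f\subset V$. Applying it to each factor of a product, we obtain (\ref{QT})
with $Q'=Q(-is)$ for all real $J$ which vanish outside $[0,s]\times V$ and are step
functions of $\tau$. By bounded convergence the step function condition can be
dropped, and by analyticity $J$ may be complex.

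Lemma \ref{inter} now gives (\ref{imag}), and so (\ref{real}), for all real $f$. We
use this for the translates of $Q$ and conclude from (\ref{cocycle}) that $Q$
commutes with every $W(f;a,b)$. Thus $\mathcal{N}\subset\Al(M)'$, which proves (i).

(ii) Here we follow the argument of \cite{S99}. Let $\mathcal{B}$ be the union of
the algebras $\Al(I'\times V)$ over the compact intervals $I'\subset I$, and let
$\mathcal{E}$ be the closure of $\pi_\omega(\mathcal{B})\Omega_\omega$. For
$A\in\mathcal{B}$ and $\psi\perp\mathcal{E}$ the function
$\langle\psi,U_\omega(t)\pi_\omega(A)\Omega_\omega\rangle$ vanishes for small $t$.
For a ground or KMS state it is the continuous boundary value of a function which
is holomorphic in a strip above the real axis, so it vanishes identically. Hence
$\mathcal{E}$ is invariant under $U_\omega(t)$, and then under all
$\pi_\omega(\alpha_t\mathcal{B})$. By (\ref{cocycle}) the algebras
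$\alpha_t\mathcal{B}$ generate $\Al(\rz\times V)$, which equals $\Al(M)$ by (i).
Since $\pi_\omega$ is normal, $\mathcal{E}=\Hi_\omega$.

(iii) All $e^{itD}e^{-itH(f)}$ belong to $\Al(M)$, so $\mathrm{Ad}\,e^{itD}$
preserves $\Al(M)$. The projection $P\in\Al(M)'$ onto the closure of $\Al(M)\Omega$
therefore commutes with $e^{itD}$, and hence with all $e^{itH(f)}$. As in (i) it
then commutes with all slab operators. These generate a dense set from $\Omega$,
so $P=1$.

For $Q\in\Al(M)'$ and $A\in\Al(M)$ we have
$\langle A^*\Omega,e^{itD}Q\Omega\rangle=\langle Q^*\Omega,e^{-itD}A\Omega\rangle$.
As $D\geq0$, this function of $t$ is constant. So $Q\Omega\in\ker D=\cz\Omega$, and
$Q$ is a scalar because $\Omega$ is cyclic for $\Al(M)$. Thus
$\Al(M)=\mathcal{L}(\Hi)$. An eigenvector of $H$ with eigenvalue $E$ now defines an
invariant state with GNS space $\Hi$ and generator $H-E$. This generator is bounded
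below, so the proof of (ii) applies.
\end{proof}

\section{Conclusions and Outlook}

For the theories considered here the Reeh-Schlieder property requires neither a
linear field equation nor an analytic background. In particular it holds for the
vacuum and all Gibbs states of the magnetic Ising field, and of the sine-Gordon
model with $\beta^2<4\pi$, at every coupling and on every two dimensional static
spacetime with a compact Cauchy surface. For $d\geq3$ the theorem is axiomatic. Its
hypotheses are met by generalized free fields with $(d-2)/2\leq\Delta<d/2$, but we
have not constructed a non-Gaussian example.

Theorem \ref{uc} concerns a single ball and is local. The passage from it to parts
(i) and (ii) of theorem \ref{main} uses only proposition \ref{slab} (i)--(iii) and
lemma \ref{local}. It therefore carries over to any other connected, locally
conformally flat static spacetime on which slab operators with these properties
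are available.

Two restrictions remain. For $\Delta>d/2$ the vacuum fluctuations of the
interaction in a thin slab are larger than $\ell^{1/2}$, and (\ref{thin}) fails.
A metric which is not conformally flat couples to the stress tensor, which has
dimension $d$, and meets the same obstacle. The Reeh-Schlieder property of
interacting fields on arbitrary smooth static spacetimes of dimension $d\geq3$, for
instance of the $\phi^4_3$ model, is not settled by our argument.

\end{document}
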